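\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}

\begin{document}

\title[Stable birational types of quadric and cubic bundles]
{Stable birational types of quadric and cubic bundles of bidegree $(2,3)$}
\author{Claude}
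\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every characteristic, a very general hypersurface of
bidegree $(2,3)$ in $\P^m\times\P^n$ is not stably rational for
$m<n\le 2^{m+1}$. Over $\C$, we show that such a hypersurface is not
stably birational to any variety of smaller dimension, and so is not
ruled, if $(m,n)=(2,3)$, or if $3\le m<\binom{n+1}{3}$ and
$3\le n\le 2^m-m-2$. Both results hold in all larger bidegrees, and
congruences modulo $8$ give examples over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Two varieties $X$ and $Y$ are \emph{stably birational} if
$X\times\P^i$ is birational to $Y\times\P^j$ for some $i,j$. When $Y$
is a point, $X$ is \emph{stably rational}. A smooth projective variety
that is stably rational, or only retract rational, is
\emph{universally $\CH_0$-trivial}: over every extension of the ground
field, the degree identifies its Chow group of $0$-cycles with $\Z$.
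The specialization method of Voisin \cite{voisin} and
Colliot-Th\'el\`ene--Pirutka \cite{CTP} disproves this property by
degenerating to a reference variety that carries an unramified
invariant.

A hypersurface of bidegree $(2,3)$ in $\P^m\times\P^n$ is fibered in
cubics over $\P^m$ and in quadrics over $\P^n$; we do not require
these fibrations to be flat. Building on \cite{HPT}, Auel, B\"ohning,
and Pirutka \cite{ABP} proved that the very general complex one is not
stably rational for $(m,n)=(2,3)$. The case $(1,3)$ is due to Krylov
and Okada \cite{KO}, the cases $(1,4)$, $(2,4)$, $(3,3)$ to Nicaise and
Ottem \cite{NO}, and the case $(3,4)$ to Moe \cite{moe}. Fiammengo and
L\"uders \cite{FL} obtained $\CH_0$-theoretic versions of the last four
results, and list $(1,5)$ and $(2,5)$ among the open cases. For
hypersurfaces of larger multidegree, see \cite{LZ}.

Recently, Hotchkiss \cite{hotchkiss} and B\"ohning, von Bothmer,
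Pirutka, and Zhang \cite{BBPZ} removed the dependence on the dimension
from Schreieder's bound \cite{schreieder} for hypersurfaces in
projective space, in degrees at least $5$ and $4$ respectively. Liang
and Xu \cite{LX} extend these two theorems to complete intersections in
products, in every characteristic. The quadrics of \cite{hotchkiss}
have cubic coefficients, so they are also hypersurfaces of bidegree
$(2,3)$, with $m>n$.

We strengthen the theorem of \cite{ABP} in three ways. First, the
dimension of the cubic fibers may be exponential in the dimension of
the base, and the characteristic is arbitrary. Throughout, we fix
integers $a\ge2$ and $b\ge3$. A hypersurface is \emph{very general} if
its coefficients are algebraically independent over the prime field.

\begin{theoremintro}\label{thm:range}
Let $1\le m<n\le 2^{m+1}$. Over an uncountable algebraically closed
field of any characteristic, a very general hypersurface of bidegree
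$(a,b)$ in $\P^m\times\P^n$ is not universally $\CH_0$-trivial. In
particular, it is neither stably rational nor retract rational.
\end{theoremintro}

For example, this covers bidegree $(2,3)$ in $\P^2\times\P^n$ for
$3\le n\le8$, and in $\P^3\times\P^n$ for $4\le n\le16$.

Second, the point in the definition of stable rationality can be
replaced by any variety of smaller dimension.

\begin{theoremintro}\label{thm:dimension}
Assume that either
\begin{enumerate}
\item[(i)] $(m,n)=(2,3)$, or
\item[(ii)] $3\le m<\binom{n+1}{3}$ and $3\le n\le 2^m-m-2$.
\end{enumerate}
Then a very general complex hypersurface $X$ of bidegree $(a,b)$ in
$\P^m\times\P^n$ is not stably birational to any variety of dimension
less than $\dim X$. In particular, $X$ is not ruled.
\end{theoremintro}

Third, we can name examples over $\Q$.

\begin{theoremintro}\label{thm:Q}
For $(m,n)$ as in Theorem~\ref{thm:range}, respectively
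Theorem~\ref{thm:dimension}(ii), there is an explicit form $F$ of
bidegree $(a,b)$ over $\Z$ with the following property. The conclusion
of that theorem holds, over $\C$, for every smooth hypersurface defined
by an integral form congruent to $F$ modulo $8$.
\end{theoremintro}

These results fall short of a complete classification in bidegree
$(2,3)$. We prove nothing for $n>2^{m+1}$, and in particular nothing
for $\P^1\times\P^5$. At the other end, the upper bound on $m$ in
Theorem~\ref{thm:dimension} is sharp to leading order: for
$m\ge\binom{n+3}{3}$, the quadrics that multiply the cubic monomials
have a common zero, so the quadric bundle has a section and $X$ is
rational.

Our reference varieties follow Schreieder's pattern \cite{schreieder}:
a subform of a Pfister form is perturbed by a term that is negligible
at the boundary of a torus. We take from \cite{BBPZ} the idea of
realizing such a variety in the normal bundle of a toric subvariety,
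and our valuation estimates are modeled on those of
\cite{hotchkiss,BBPZ}. Here the subvariety is the graph of a monomial
map. It is cut out by bilinear equations, whose squares have bidegree
$(2,2)$, and the one remaining degree supplies up to $2^{m+1}$
coefficients of a Pfister form. For Theorem~\ref{thm:dimension}(ii) we
also use differential forms in characteristic two, in the spirit of
Koll\'ar \cite{kollar} and Totaro \cite{totaro}, and an
incompressibility statement of the type proved by Karpenko--Merkurjev
\cite{KM} and Totaro \cite{totaro-quadrics}.

We set up the specialization arguments in \S\ref{sec:ref}.
Theorems~\ref{thm:range} and~\ref{thm:dimension}(i) are proved in
\S\ref{sec:23}, and Theorems~\ref{thm:dimension}(ii) and~\ref{thm:Q} in
\S\ref{sec:two}. The appendix, \S\ref{sec:app}, proves the
incompressibility statement.

\section{Affine reference varieties}\label{sec:ref}

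Let $k$ be an algebraically closed field. For a field $E\supset k$, we
write $\KK_*(E)=K^M_*(E)/2$ for Milnor $K$-theory modulo $2$, also when
the characteristic is two. Note that $\{-1\}=0$, and hence
$\{s,s\}=0$. Discrete valuations $v$ on such fields are assumed trivial
on $k$. We denote by $I_v\subset\KK_*(E)$ the ideal generated by the
$\{1+x\}$ with $v(x)>0$. The residue map $\partial_v$ and the
specialization maps vanish on $I_v$.

\subsection{Symbols}
The following is a variant of the classical relation between symbols
and Pfister forms \cite{EL}. Working modulo $I_v$ replaces Hensel's
lemma, and makes the characteristic irrelevant.

\begin{lemm}\label{lem:pfister}
Let $v$ be a discrete valuation on $E$, and suppose that
$\alpha=\{s_1,\dots,s_d\}$ is not in $I_v$. Let $c_\epsilon\in E$, for
$\epsilon\in\{0,1\}^d$, be not all zero, and put
$B=\sum_\epsilon s^\epsilon c_\epsilon^2$. Then
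$v(B)=\min_\epsilon v(s^\epsilon c_\epsilon^2)$.
\end{lemm}

\begin{proof}
We prove this by induction on $d$, together with the assertion
$\alpha\cdot\{B\}\in I_v$. The case $d=0$ is clear. Write
$\alpha=\alpha'\cdot\{s_d\}$ and $B=B_0+s_dB_1$, where $B_0,B_1$ are
sums of the same shape for $\alpha'\notin I_v$. If all the $c_\epsilon$
in one of these sums vanish, both assertions follow by induction, using
$\{s_d,s_d\}=0$.

Otherwise $B_0,B_1\neq0$, and $\alpha\equiv\alpha'\cdot\{-h\}$ modulo
$I_v$, where $h=s_dB_1/B_0$. Since $\alpha\notin I_v$, we cannot have
$v(1+h)>0$. Hence $v(B)=\min(v(B_0),v(s_dB_1))$, which gives the first
assertion. The second follows from $B=B_0(1+h)$ and $\{-h,1+h\}=0$.
\end{proof}

We will apply this to sums $\sum\mu_jc_j^2$ in which the $\mu_j$ are
monomials in the $s_i$ of distinct \emph{classes}, meaning that their
exponent vectors are distinct modulo $2$.

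\begin{defi}\label{def:ref}
Let $U$ be an integral affine $k$-variety and let
$\alpha=\{s_1,\dots,s_d\}$, with $d\ge1$, be a symbol of units on $U$.
A point $p\in U(E)$ gives a class $\alpha(p)\in\KK_d(E)$. We call
$(U,\alpha)$ an \emph{affine reference variety} if:
\begin{itemize}
\item[(B)] for every discretely valued field $(E,v)$ over $k$, every
$p\in U(E)$ with $\alpha(p)\notin I_v$ lies in $U(\OO_v)$;
\item[(O)] $\alpha(\eta)\ne0$, where $\eta\in U(k(U))$ is the generic
point.
\end{itemize}
\end{defi}

Condition (B) implies that every $\alpha(p)$ is unramified at every
$v$, since it either lies in $I_v$ or is a symbol of units.

\subsection{Specialization}
Let $A$ be a complete discrete valuation ring with uniformizer $\tau$,
residue field $k$, and fraction field $K$. Let $X$ be a smooth
projective geometrically integral $K$-variety. We say that $X$
\emph{degenerates to} $U$ if there is a flat affine $A$-scheme $\UU$ of
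finite type whose special fiber is $U$ and whose generic fiber is an
open subscheme of $X$. This property is preserved by finite extensions
of $K$. The local ring $\OO$ of $\UU$ at the generic point of $U$ is a
discrete valuation ring with fraction field $L=K(X)$ and residue field
$k(U)$. The generic point $\delta\in X(L)$ lies in $\UU(\OO)$ and
reduces to $\eta$.

The next statement combines Merkurjev's pairing \cite{merkurjev} with
the use of nonproper degenerations, as in \cite{LS,LZ}.

\begin{prop}\label{prop:CH}
If $X$ degenerates to an affine reference variety, then
$X_{\overline K}$ is not universally $\CH_0$-trivial.
\end{prop}

\begin{proof}
Let $E=k(U)$. We claim that sending a closed point $x\in U_E$ to
$N_{E(x)/E}\,\alpha(x)$ defines a homomorphism
$\CH_0(U_E)\to\KK_d(E)$. Let $C\subset U_E$ be a closed integral curve
and let $g\in E(C)^\times$. The reciprocity law
\cite[Prop.~2.2]{rost} gives
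$$
\sum_v N_{\kappa(v)/E}\,\partial_v\bigl(\{g\}\cdot\alpha|_{E(C)}\bigr)=0,
$$
where $v$ runs over the places of $E(C)/E$. By (B), the places without
a center on $C$ contribute zero. Those centered at $x\in C$ contribute
$\mathrm{ord}_x(g)\,N_{E(x)/E}\,\alpha(x)$ in total. This proves the
claim.

Using the specialization map \cite[\S20.3]{fulton}, we obtain a
homomorphism
$$
\CH_0(X_L)\to\CH_0(\UU_L)\to\CH_0(U_E)\to\KK_d(E).
$$
It sends $\delta$ to $\alpha(\eta)\ne0$. It kills every $q\in X(K)$,
since $q$ specializes to zero or to a $k$-point, and $\KK_d(k)=0$. If
$X_{\overline K}$ were universally $\CH_0$-trivial, then after a finite
extension of $K$ we would have $\delta=q$ in $\CH_0(X_L)$ for some
$q\in X(K)$, a contradiction.
\end{proof}

To compare $X$ with other varieties, we follow rational curves instead
of $0$-cycles. For $E=k(U)$, call a rational map
$\varphi:\P^1_E\dashrightarrow U_E$ a \emph{link} from $\varphi(0)$ to
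$\varphi(\infty)$ if it is defined at $0$ and $\infty$, and if
$\alpha(\varphi)\in\KK_d(E(\P^1))$ is the constant class
$\alpha(\eta)$.

\begin{prop}\label{prop:transport}
Suppose that $X$ degenerates to an affine reference variety
$(U,\alpha)$, and that $X_{\overline K}$ is stably birational to $Y$.
Then there are a field $k\subset\kappa\subset k(U)$ and a point
$p\in U(\kappa)$ such that:
\begin{enumerate}
\item $\eta$ is joined to $p$ by a chain of links, so that
$\alpha(p)\neq0$;
\item $\trdeg_k\kappa\le\dim Y$;
\item if equality holds in {\rm(2)} and $Y$ is uniruled, then $\kappa$
is the function field of a uniruled $k$-variety.
\end{enumerate}
\end{prop}

\begin{proof}
After a finite extension of $K$, the variety $Y$ is defined over $K$,
and there are isomorphic dense open subsets $V\subset\UU_K\times\A^i$
and $V'\subset Y\times\A^j$. Choose a point $(\delta,\xi)\in V(L)$, and
let $(y,\xi')\in V'(L)$ be its image. Let $L_0=K(y)\subset L$, and
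choose $\xi''\in\A^j(L_0)$ with $(y,\xi'')\in V'(L_0)$. The line from
$\xi'$ to $\xi''$ gives a rational map $\P^1_L\dashrightarrow\UU_L$ that
sends $0$ to $\delta$ and $\infty$ to a point $p_0\in\UU(L_0)$.

Let $\overline\UU$ be a projective closure of $\UU$ over $A$, with
special fiber $\overline U$. Let $\kappa$ be the residue field of
$\OO\cap L_0$, and let $p\in\overline U(\kappa)$ be the reduction of
$p_0$. Then $\trdeg_k\kappa\le\trdeg_KL_0\le\dim Y$, which is (2).

Put $E=k(U)$. The points $\eta$ and $p$ are joined by a chain of
morphisms $\P^1_E\to\overline U_E$ that meet at $E$-points. This is the
specialization of $R$-equivalence \cite{madore}. To see it, resolve
$\P^1_\OO\dashrightarrow\overline\UU$ by blowing up closed points. At
each step the sections $0$ and $\infty$ remain joined by such a chain,
since a blowup at an end or at a junction inserts one more copy of
$\P^1_E$.

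Let $\varphi$ be a member of the chain with $\varphi(0)\in U(E)$ and
$\alpha(\varphi(0))=\alpha(\eta)$. Its generic point maps to $U$. The
class $\alpha(\varphi)$ is unramified, hence constant
\cite[Thm.~2.3]{milnor}, hence equal to $\alpha(\eta)$. A nonzero
constant class has nonzero specialization at $\infty$, so it is not in
$I_\infty$. By (B), $\varphi(\infty)$ lies in $U(E)$, and then
$\alpha(\varphi(\infty))=\alpha(\eta)$. Induction along the chain proves
(1) and shows that $p\in U(\kappa)$.

In the situation of (3) we have $L_0=K(Y)$. The field $\kappa$ is
finitely generated over $k$: lifts of a transcendence basis of $\kappa$
generate a subfield of finite index in $L_0$, on which the valuation is
the Gauss valuation. If $K$ was chosen large enough, $L_0$ has a finite
extension $L_1(\sigma)$ with $\trdeg_KL_1=\dim Y-1$. Extend the
valuation to it. The new residue field is finite over $\kappa$, so it
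is transcendental over the residue field of $L_1$. Ohm's theorem
\cite{ohm} says that in this case it is a rational function field in
one variable over a finite extension of the residue field of $L_1$.
This proves (3).
\end{proof}

\section{Hypersurfaces of bidegree $(2,3)$ in $\P^m\times\P^n$}
\label{sec:23}

In this section $1\le m<n\le2^{m+1}$. If $k$ has characteristic two, we
put $\lambda=1$. Otherwise we assume given an element $\lambda\in k$
that is transcendental over the prime field.

\subsection{The reference variety}
Let $T=\Gm^{m+1}$, with coordinates $t_1,\dots,t_m,u$, and put
$$
\mu_j=t_1\dotsm t_j\quad(0\le j\le m),\qquad \mu_{m+1}=u,\qquad P=\mu_m.
$$
List the remaining squarefree monomials, by nondecreasing degree, as
$\mu_j$ for $m+2\le j<2^{m+1}$. Finally put $\mu_{2^{m+1}}=t_1^2$. Then
$\mu_1,\dots,\mu_n$ have distinct classes. Moreover, for each $j$ in
$J=\{1,\dots,n\}\smallsetminus\{m+1\}$ we can choose a factorization
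\begin{equation}\label{eq:step}
\mu_j=t_{i(j)}\,\mu_{l(j)},\qquad 0\le l(j)<j.
\end{equation}

Let $\ell=(1+t_1+\dots+t_m)(1+P+u)$, and define
$U\subset T\times\A^{n-1}$ by
\begin{equation}\label{eq:U}
U\;\;:\;\; f=\sum_{j\in J}\mu_jz_j^2+u\ell^2+\lambda Pu\,z_m=0.
\end{equation}

\begin{prop}\label{prop:U}
With $\alpha=\{t_1,\dots,t_m,u\}$, the pair $(U,\alpha)$ is an affine
reference variety.
\end{prop}

\begin{proof}
We first check (B). Take a point of $U(E)$ at which $\alpha\notin I_v$.
Lemma~\ref{lem:pfister} applies to both factors of $\ell$. Thus
$\ell\ne0$, and $c=v(Pu/\ell^2)$ is given by
$$
c=\bigl[v(P)+v(u)-2\min(0,v(P),v(u))\bigr]
+\bigl[-2\min(0,v(t_1),\dots,v(t_m))\bigr].
$$
Both brackets are nonnegative. If both vanish, then $v(P)=v(u)\le0$ and
all $v(t_i)\geq0$, so that $u$ and the $t_i$ are units.

Let $M$ be the least of the valuations of $u\ell^2$ and of the
$\mu_jz_j^2$. By \eqref{eq:U} and Lemma~\ref{lem:pfister}, we have
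$v(Puz_m)=M$. Hence
$$
2M=v(Pz_m^2)+v(u\ell^2)+c\ge2M+c.
$$
It follows that $c=0$ and $M=v(u\ell^2)=0$. So $u$ and the $t_i$ are
units, and the $z_j$ are integral. This is (B).

The symbol $\alpha$ is ramified on $k(T)$, so by (B) the polynomial $f$
has no zero with coordinates $z_j$ in $k(T)$. Being quadratic, it is
irreducible over $k(T)$. Its coefficient $P$ is a unit on $T$, so $U$
is integral.

It remains to check (O). Let $E_0$ be the rational function field over
$k$ in the $N=m+n-1$ variables $t_i$, $u$, and $z_j$ with $j\ne m$.
Then $k(U)=E_0(z_m)$. In characteristic two this extension is
separable, so the image
$\dlog t_1\wedge\dots\wedge\dlog t_m\wedge\dlog u$ of $\alpha$ in
$\Omega^{m+1}_{k(U)/k}$ is nonzero.

In other characteristics, choose a valuation $w$ on $k$, with value
group $\Gamma$, such that $w(\lambda)<0$. Extend it to $E_0$, with
values in the lexicographically ordered group $\Gamma\oplus\Z^N$, by
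sending the $N$ variables to the standard basis of $\Z^N$. The element
$\zeta=z_m/(\lambda u)$ satisfies
$$
\zeta^2+\zeta+\frac{u\ell^2+\sum_{j\ne m}\mu_jz_j^2}{\lambda^2Pu^2}=0,
$$
and the constant term has positive valuation. So $k(U)$ embeds in the
henselization of $E_0$, and $w$ extends to $k(U)$ with the same value
group. Let $\bar w$ be its projection to $(\Z/2)^N$. For $x\ne0,1$, the
values $w(x)$ and $w(1-x)$ are equal or one of them is zero. Hence
$\{g_0,\dots,g_m\}\mapsto\bar w(g_0)\wedge\dots\wedge\bar w(g_m)$ is
well defined on $\KK_{m+1}(k(U))$. It does not kill $\alpha$.
\end{proof}

\subsection{The degeneration}
Let $A$ be as in \S\ref{sec:ref}, and lift $\lambda$ to $A$. In
coordinates $(x_0:\dots:x_m)$ and $(y_0:\dots:y_n)$, the factorizations
\eqref{eq:step} define bilinear forms
\begin{equation}\label{eq:R}
R_j=x_0y_j-x_{i(j)}y_{l(j)}.
\end{equation}
Consider the form of bidegree $(a,b)$
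\begin{multline}\label{eq:F}
F=x_0^{a-2}y_0^{b-3}\Bigl(\,\sum_{j\in J}y_jR_j^2
+\tau\lambda\,x_0y_my_{m+1}R_m\\
+\tau^2y_{m+1}(x_0+\dots+x_m)^2(y_0+y_m+y_{m+1})^2\Bigr).
\end{multline}

\begin{lemm}\label{lem:deg}
Let $H$ be a form of bidegree $(a,b)$ over $A$ such that
$X=\{F+\tau^3H=0\}$ is smooth over $K$. Then $X$ degenerates to $U$.
\end{lemm}

\begin{proof}
Work in the chart $x_0=y_0=1$. Since $l(j)<j$, the functions $t_i=x_i$,
$u=y_{m+1}$, and $R_j$ for $j\in J$ form a system of coordinates on
$\A^{m+n}_A$. By induction on $j$, we have $y_j\equiv\mu_j$ modulo the
ideal generated by the forms \eqref{eq:R}. The substitution
$R_j=\tau z_j$ is invertible over $K$, and it turns $F+\tau^3H$ into
$\tau^2(f+\tau g)$ with $g\in A[t,u,z]$. We take for $\UU$ the
hypersurface $f+\tau g=0$ in $(\Gm^{m+1}\times\A^{n-1})_A$. It is flat
because $f$ is nonzero modulo $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
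Take $A=k[[\tau]]$. Choose $H$ over $k$ such that $\lambda$ and the
coefficients of $H$ are algebraically independent over the prime field.
Then $X$ is very general, and in particular smooth. By
Lemma~\ref{lem:deg} and Propositions~\ref{prop:CH} and~\ref{prop:U},
$X_{\overline K}$ is not universally $\CH_0$-trivial. Every very
general hypersurface is a base change of the geometric generic
hypersurface over the prime field. Universal $\CH_0$-triviality is
equivalent to a decomposition of the diagonal \cite[Prop.~1.4]{CTP}, so
it is unaffected by extensions of algebraically closed fields. The
theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(i)]
Take $k=\C$ and $X$ as in the previous proof. Any very general complex
hypersurface is obtained from $X_{\overline K}$ by a field isomorphism
$\overline K\cong\C$, so it suffices to treat $X_{\overline K}$.
Suppose that it is stably birational to a smooth projective variety $Y$
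of dimension at most $3$. Multiplying by a projective space, we may
assume that $\dim Y=3$.

If $a\ge3$ and $b\ge4$, then $X$ has a nonzero regular $4$-form, which
is impossible. Otherwise $X$ is fibered in conics over $\P^3$ or in
cubic surfaces over $\P^2$, hence is rationally connected. So $Y$ is
uniruled. Proposition~\ref{prop:transport} and (B) give a nonzero
unramified class
$$
\alpha(p)\in\KK_3(\kappa)\cong H^3(\kappa,\Z/2),
\qquad \trdeg_\C\kappa\le3,
$$
where we use the norm residue isomorphism \cite{voevodsky}. Fields of
transcendence degree at most $2$ over $\C$ have no $H^3$. So $\kappa$
is the function field of a uniruled complex threefold. But the third
unramified cohomology of such a threefold, with finite coefficients,
vanishes by Colliot-Th\'el\`ene and Voisin \cite[Cor.~6.2]{CTV}. This
is a contradiction.
\end{proof}

\begin{rema}
For $n=2^{m+1}$, the monomials $\mu_1,\dots,\mu_n$ exhaust the classes
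on $T$. This is what stops the construction.
\end{rema}

\section{A quadric bundle in characteristic two}\label{sec:two}

In this section $k$ has characteristic two, and $(m,n)$ is as in
Theorem~\ref{thm:dimension}(ii). We construct a second reference
variety, in which every link stays inside a fiber of the quadric
bundle.

\subsection{The reference variety}
Put $e=\min(m,n)\ge3$ and $r=\max(m,n)$. Let now $T=\Gm^e$, with
coordinates $t_1,\dots,t_e$, and put $\mu_j=t_1\dotsm t_j$ for
$0\le j\le e$, and $P=\mu_e$. Let $G$ be the sum of the $e+2$ monomials
\begin{equation}\label{eq:gamma}
\gamma_0=1,\qquad \gamma_j=Pt_j\mu_j^2\quad(1\le j<e),\qquad
\gamma_e=t_1t_eP^3,\qquad \gamma_{e+1}=t_eP^2.
\end{equation}
Their squarefree parts are $1$, $P/t_j$, $t_2\dotsm t_{e-1}$, and
$t_e$. These differ from one another and from $\mu_1,\dots,\mu_e$. We
choose $\mu_{e+1},\dots,\mu_r$ as follows.

\begin{itemize}
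\item Suppose that $m\le n$. There are $2^e-2e-2$ squarefree monomials
whose class has not yet occurred, and $n-e\le2^e-2e-2$ by hypothesis.
List them by nondecreasing degree and take the first $n-e$. Then each
$\mu_j$ has a factorization \eqref{eq:step}, obtained by removing its
variable of largest index. Indeed, the quotient does not involve $t_e$,
so it occurs earlier unless it is $t_2\dotsm t_{e-1}$. That would force
$\mu_j=P/t_1$, which was excluded.

\item Suppose that $m>n$. The products of three distinct members of
$\mu_0,\dots,\mu_n$ have $\binom{n+1}{3}$ distinct classes, which
differ from those of $\mu_0,\dots,\mu_n$. At most $n+1$ of them occur
in \eqref{eq:gamma}, so at least $m-n$ remain. Take
$\mu_j=C_j(\mu_0,\dots,\mu_n)$, for $n<j\le m$, among the remaining
products; here $C_j$ is a cubic monomial.
\end{itemize}

In both cases $\mu_1,\dots,\mu_r,\gamma_0,\dots,\gamma_{e+1}$ have
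distinct classes. Define $W\subset T\times\A^r$, of dimension $m+n-1$,
by
\begin{equation}\label{eq:W}
W\;\;:\;\;\sum_{j=1}^r\mu_jz_j^2+G+Pz_e=0.
\end{equation}

\begin{prop}\label{prop:W}
With $\alpha=\{t_1,\dots,t_e\}$, the pair $(W,\alpha)$ is an affine
reference variety.
\end{prop}

\begin{proof}
Take a point of $W(E)$ at which $\alpha\notin I_v$. Let $M$ be the
least of the valuations of the $\mu_jz_j^2$ and the $\gamma_i$.
Lemma~\ref{lem:pfister} gives $v(Pz_e)=M$, so that
$$
v(Pz_e^2)+v(P)=2M\le v(Pz_e^2)+v(\gamma_i)\quad\text{for all }i.
$$
In terms of $c_j=v(\mu_j)$, with $c_0=0$, the inequalities for
$i\neq e$ read
$$
c_e\le0,\qquad 3c_j\ge c_{j-1}\quad(1\le j<e),\qquad 2c_e\ge c_{e-1}.
$$
They force all $c_j$ to vanish, so the $t_i$ are units. Then $M\le0$
and $2M=v(z_e^2)\ge M$. Hence $M=0$ and the $z_j$ are integral. This
proves (B). Integrality of $W$ and condition (O) follow as in
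Proposition~\ref{prop:U}, since \eqref{eq:W} is separable in $z_e$.
\end{proof}

For the degeneration, we use the forms \eqref{eq:R} for $1\le j\le n$,
and put
\begin{gather}
\widetilde G=x_0^2y_0^3+\sum_{j=1}^{e-1}x_0x_jy_j^2y_e
+x_1x_ey_e^3+x_0x_ey_0y_e^2,\notag\\
F'=x_0^{a-2}y_0^{b-3}\Bigl(\,\sum_{j=1}^ny_jR_j^2
+\sum_{n<j\le m}C_j(y)x_j^2
+\tau x_0y_0y_eR_e+\tau^2\widetilde G\Bigr).\label{eq:Fprime}
\end{gather}

\begin{lemm}\label{lem:degW}
Let $H$ be a form of bidegree $(a,b)$ over $A$ such that
$X=\{F'+\tau^3H=0\}$ is smooth over $K$. Then $X$ degenerates to $W$.
\end{lemm}

\begin{proof}
Argue as in Lemma~\ref{lem:deg}, substituting $x_i=t_i$ for $i\le e$,
$R_j=\tau z_j$ for $j\le n$, and $x_j=\tau z_j$ for $n<j\le m$.
\end{proof}

\subsection{Differential forms}
We need a quantitative version of Lemma~\ref{lem:pfister}. Let
$v:E^\times\to\Z$ be a discrete valuation with uniformizer $\pi$. Let
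$\Lambda^d\subset\Omega^d_{E/k}$ be the $\OO_v$-module generated by all
$\dlog g_1\wedge\dots\wedge\dlog g_d$ with $g_i\in E^\times$. Writing
each $g_i$ as a unit times a power of $\pi$, we see that $\pi\Lambda^d$
lies in the image of $\Omega^d_{\OO_v/k}$.

\begin{lemm}\label{lem:forms}
Suppose that $\omega=\dlog s_1\wedge\dots\wedge\dlog s_d$ is nonzero.
Let $B=\sum_\epsilon s^\epsilon c_\epsilon^2$, with the $c_\epsilon$
not all zero, and let $M=\min_\epsilon v(s^\epsilon c_\epsilon^2)$.
Then $B\ne0$ and $\omega\in\pi^{v(B)-M}\Lambda^d$.
\end{lemm}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Write
$\omega=\omega'\wedge\dlog s_d$ and $B=B_0+s_dB_1$. As in
Lemma~\ref{lem:pfister}, we may assume that $B_0,B_1\ne0$. In
characteristic two, $dB_0$ and $dB_1$ are combinations of
$ds_1,\dots,ds_{d-1}$. Hence $\omega=\omega'\wedge\dlog h$, where
$h=s_dB_1/B_0$. In particular $h\ne1$, so $B\ne0$.

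Let $M'=\min(v(B_0),v(s_dB_1))$. The induction hypothesis, applied to
a half of the sum in which $M$ is attained, gives
$\omega'\in\pi^{M'-M}\Lambda^{d-1}$. This suffices if $v(B)=M'$.
Otherwise $h$ is a unit and $v(1+h)=v(B)-M'$, so that
$$
\dlog h=\frac{1+h}{h}\,\dlog(1+h)\in\pi^{v(B)-M'}\Lambda^1.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:rigid}
The functions $t_1,\dots,t_e$ are constant along every link in $W$.
\end{prop}

\begin{proof}
Let $E=k(W)$, and view a link as a point of $W(E(\sigma))$. At this
point, the form $\omega=\dlog t_1\wedge\dots\wedge\dlog t_e$ comes from
a nonzero element of $\Omega^e_{E/k}$. Let $v$ be a closed point of
$\P^1_E$. The module $\Omega_{\OO_v/k}$ is free and has
$\OO_v\otimes_E\Omega_{E/k}$ as a direct summand. Hence
$\omega\notin\pi\Omega^e_{\OO_v/k}$, and so
$\omega\notin\pi^2\Lambda^e$.

With $M$ as in the proof of Proposition~\ref{prop:W},
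Lemma~\ref{lem:forms} and \eqref{eq:W} give $z_e\ne0$ and
$v(Pz_e)\le M+1$. Therefore
$$
v(Pz_e^2)+v(P)\le2M+2\le v(Pz_e^2)+v(\gamma_i)+2.
$$
Thus no $\gamma_i/P$ has a pole of order greater than $2$ on $\P^1_E$.
Let $1\le j\le e$, and suppose that $t_1,\dots,t_{j-1}$ are constant.
By \eqref{eq:gamma}, $\gamma_j/P$ is then a nonzero constant times
$t_j^3$. So $t_j$ has no pole, and is constant too.
\end{proof}

The remaining ingredient is proved in the appendix.

\begin{prop}\label{prop:incompressible}
Let $Q$ be the projective closure of the generic fiber of $W\to T$.
Every rational map $Q\dashrightarrow Q$ over $k(T)$ is dominant.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(ii)]
Let $A$ be the ring of Witt vectors of $k=\overline\F_2$, with
$\tau=2$. Choose $H$ with coefficients in $\Z_2$ that are algebraically
independent over $\Q$, and let $X$ be as in Lemma~\ref{lem:degW}. As
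before, any very general complex hypersurface is obtained from
$X_{\overline K}$ by an isomorphism $\overline K\cong\C$.

Suppose that $X_{\overline K}$ is stably birational to $Y$, and let
$p\in W(\kappa)$ be given by Proposition~\ref{prop:transport}. By
Proposition~\ref{prop:rigid}, the points $p$ and $\eta$ have the same
image in $T(k(W))$. Hence $k(T)\subset\kappa\subset k(W)=k(T)(Q)$, and
$p$ defines a rational map $Q\dashrightarrow Q$ over $k(T)$. This map
is dominant by Proposition~\ref{prop:incompressible}. Therefore
$$
\dim Y\ge\trdeg_k\kappa\ge\dim T+\dim Q=m+n-1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Take the form \eqref{eq:F}, respectively \eqref{eq:Fprime}, with
$\tau=2$ and $\lambda=1$. Over the Witt vectors of $\overline\F_2$, a
smooth hypersurface congruent to it modulo $8$ degenerates to $U$,
respectively $W$. We conclude by Proposition~\ref{prop:CH},
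respectively by the second paragraph of the previous proof, using any
isomorphism $\overline K\cong\C$.
\end{proof}

\begin{rema}
For bidegree $(2,3)$ in $\P^2\times\P^3$, the form in
Theorem~\ref{thm:Q} is
\begin{multline*}
y_1(x_0y_1-x_1y_0)^2+y_2(x_0y_2-x_2y_1)^2+2x_0y_2y_3(x_0y_2-x_2y_1)\\
+4y_3(x_0+x_1+x_2)^2(y_0+y_2+y_3)^2.
\end{multline*}
\end{rema}

\section{Appendix: Self-maps of the generic quadric}\label{sec:app}

We prove Proposition~\ref{prop:incompressible}. Analogous statements
are known for smooth quadrics \cite{KM,EKM} and for quasilinear ones
\cite{totaro-quadrics}. Our quadric is neither, so we argue directly,
by counting fixed points modulo $2$.

\subsection{Points of even degree}
Put $K_0=k(T)$. The quadric $Q\subset\P^r_{K_0}$ has dimension
$D=r-1\geq 2$ and equation
$$
Pz_e^2+Pz_ez_0+Gz_0^2+q(z)=0,\qquad\text{where }
q(z)=\sum_{j\ne0,e}\mu_jz_j^2.
$$
Its smooth locus $Q^\circ$ is the complement of
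$Z=\{z_0=z_e=q=0\}$.

The $t_i$ form a $2$-basis of the separable closure $K_0^s$, so the
$\mu_j$ are linearly independent over the squares of $K_0^s$. Thus $Z$
has no $K_0^s$-point, and all closed points of $Z_{K_0^s}$ have even
degree. For the same reason $Q$ has no $K_0$-point with $z_0=0$. It has
none with $z_0\ne0$ by (B), since $\alpha$ is ramified on $K_0$. By
Springer's theorem \cite[Cor.~18.5]{EKM}, all closed points of $Q$ have
even degree.

Over both $K_0$ and $K_0^s$, the complement of $Q^\circ\times Q^\circ$
in $Q\times Q$ therefore has only points of even degree. So the degree
modulo $2$ is well defined on $\CH_0(Q^\circ\times Q^\circ)$, and
likewise on $\CH_0(Q^\circ)$. This gives an intersection number
$\Theta\cdot\Theta'\in\Z/2$ for $D$-cycles on the smooth variety
$Q^\circ\times Q^\circ$, which is compatible with the extension
$K_0^s/K_0$. It vanishes on cycles defined over $K_0$.

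\subsection{The fixed point count}
We now work over $K_0^s$. Let $\phi:Q\dashrightarrow Q$ be a rational
map defined over $K_0$. Its image meets $Q^\circ$, because the
$K_0^s$-points are dense in $Q$ and $Z$ has none. Let $\Gamma_\phi$ be
the closure of its graph in $Q^\circ\times Q^\circ$. Put $\deg\phi=0$
if $\phi$ is not dominant. For $c\in\CH_0(Q^\circ)$, we have in $\Z/2$
\begin{equation}\label{eq:degrees}
\Gamma_\phi\cdot(c\times Q^\circ)=\deg c,\qquad
\Gamma_\phi\cdot(Q^\circ\times c)=\deg\phi\,\deg c.
\end{equation}
This is the projection formula, applied to the closures of the graph in
$Q^\circ\times Q$ and in $Q\times Q^\circ$. These are proper over
$Q^\circ$, and the added points have even degree.

After a linear change of $z_0,z_e$, the equation of $Q$ is
$xy+q(z)=0$. The section $C=Q\cap\{y=0\}$ is a cone over $Z$, whose
vertex $o$ is a rational point of $Q^\circ$, and
$Q\smallsetminus C\cong\A^D$. By localization and homotopy invariance,
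the diagonal $\Delta$ satisfies
$$
\Delta=c\times Q^\circ+i\,(Q^\circ\times o)+\Theta
\quad\text{in }\CH_D(Q^\circ\times Q^\circ),
$$
where $c\in\CH_0(Q^\circ)$, $i\in\Z$, and each component $V$ of
$\Theta$ lies in $Q^\circ\times C$ but not in $Q^\circ\times o$.

Projection from $o$ maps such a $V$ rationally to $Z$. So there is a
proper birational morphism $V'\to V$ such that $V'$ maps to $Z$. By the
projection formula, the intersection of $V$ with any $D$-cycle is the
push-forward of a $0$-cycle on $V'$, and thus has even degree. Hence
$\Theta$ contributes nothing to intersection numbers.

Intersecting the decomposition of $\Delta$ with $Q^\circ\times o$ and
with $o\times Q^\circ$ shows that $\deg c$ and $i$ are odd. Since
$\Gamma_\phi$ and $\Delta$ are defined over $K_0$, \eqref{eq:degrees}
now gives
$$
0=\Gamma_\phi\cdot\Delta=1+\deg\phi\quad\text{in }\Z/2.
$$
So $\phi$ is dominant, which proves
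Proposition~\ref{prop:incompressible}.\qed

\begin{thebibliography}{99}

\bibitem{ABP} A.~Auel, C.~B\"ohning, and A.~Pirutka, \emph{Stable
rationality of quadric and cubic surface bundle fourfolds}, Eur. J.
Math. 4 (2018); arXiv:1710.07270.

\bibitem{BBPZ} C.~B\"ohning, H.-C. Graf von Bothmer, A.~Pirutka, and
Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces},
arXiv:2611.15702.

\bibitem{CTP} J.-L. Colliot-Th\'el\`ene and A.~Pirutka,
\emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e
stable}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{CTV} J.-L. Colliot-Th\'el\`ene and C.~Voisin,
\emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere},
Duke Math. J. 161 (2012).

\bibitem{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The
algebraic and geometric theory of quadratic forms}, Amer. Math. Soc.,
2008.

\bibitem{EL} R.~Elman and T.~Y. Lam, \emph{Pfister forms and $K$-theory
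of fields}, J. Algebra 23 (1972).

\bibitem{FL} E.~Fiammengo and M.~L\"uders, \emph{On the diagonal of low
bidegree hypersurfaces}, arXiv:2601.15409.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed.,
Springer, 1998.

\bibitem{HPT} B.~Hassett, A.~Pirutka, and Yu.~Tschinkel, \emph{Stable
rationality of quadric surface bundles over surfaces}, Acta Math. 220
(2018).

\bibitem{hotchkiss} J.~Hotchkiss, \emph{The rationality problem for
hypersurfaces of degree at least five}, arXiv:2610.10509.

\bibitem{KM} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of
quadrics}, Invent. Math. 153 (2003).

\bibitem{kollar} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J.
Amer. Math. Soc. 8 (1995).

\bibitem{KO} I.~Krylov and T.~Okada, \emph{Stable rationality of del
Pezzo fibrations of low degree over projective spaces}, Int. Math. Res.
Not. (2020).

\bibitem{LS} J.~Lange and S.~Schreieder, \emph{On the rationality
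problem for low degree hypersurfaces}, arXiv:2409.12834.

\bibitem{LZ} J.~Lange and G.~Zhang, \emph{Torsion order and
irrationality of complete intersections}, arXiv:2510.24258.

\bibitem{LX} J.~Liang and S.~Xu, \emph{Decompositions of the diagonal
of complete intersections in products of projective spaces},
arXiv:2611.18966.

\bibitem{madore} D.~Madore, \emph{Sur la sp\'ecialisation de la
$R$-\'equivalence}, preprint.

\bibitem{merkurjev} A.~Merkurjev, \emph{Unramified elements in cycle
modules}, J. Lond. Math. Soc. 78 (2008).

\bibitem{milnor} J.~Milnor, \emph{Algebraic $K$-theory and quadratic
forms}, Invent. Math. 9 (1970).

\bibitem{moe} S.~W. Moe, \emph{On stable rationality of polytopes},
preprint, 2023.

\bibitem{NO} J.~Nicaise and J.~C. Ottem, \emph{Tropical degenerations
and stable rationality}, Duke Math. J. 171 (2022).

\bibitem{ohm} J.~Ohm, \emph{The ruled residue theorem for simple
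transcendental extensions of valued fields}, Proc. Amer. Math. Soc. 89
(1983).

\bibitem{rost} M.~Rost, \emph{Chow groups with coefficients}, Doc.
Math. 1 (1996).

\bibitem{schreieder} S.~Schreieder, \emph{Stably irrational
hypersurfaces of small slopes}, J. Amer. Math. Soc. 32 (2019).

\bibitem{totaro-quadrics} B.~Totaro, \emph{Birational geometry of
quadrics in characteristic 2}, J. Algebraic Geom. 17 (2008).

\bibitem{totaro} B.~Totaro, \emph{Hypersurfaces that are not stably
rational}, J. Amer. Math. Soc. 29 (2016).

\bibitem{voevodsky} V.~Voevodsky, \emph{Motivic cohomology with
$\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\bibitem{voisin} C.~Voisin, \emph{Unirational threefolds with no
universal codimension $2$ cycle}, Invent. Math. 201 (2015).

\end{thebibliography}
\end{document}
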